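\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,paralist}
\setdefaultenum{1.}{}{}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{commentary}{Commentary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\mathfrak}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\let\phi\varphi

\title[Superrigidity of harmonic morphisms]{Superrigidity of harmonic
morphisms\\ between Riemannian symmetric spaces\\ of noncompact type}
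\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all harmonic morphisms from a symmetric space of noncompact
type to another of rank at least two. The dilation is necessarily
constant and, up to isometry and scale, the non-constant maps are the
horospherical retractions onto boundary components. This fails for
codomains of rank one, where we reduce the existence problem to
domains of rank one. For the symmetric space of a split real group,
the two results give a complete classification whenever the codomain
has dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=G/K$ be a Riemannian symmetric space of noncompact type. Each
set $\Phi$ of simple restricted roots determines a totally geodesic
symmetric subspace $M_\Phi$ of rank $|\Phi|$, called a \emph{boundary
component}, and a \emph{horospherical retraction}
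$\pi_\Phi\colon M\to M_\Phi$ (these are defined in \S\ref{sec:prelim}).
The retractions are \emph{harmonic morphisms}: they pull back local
harmonic functions to harmonic functions. Burstall \cite{Bur} used
those with $|\Phi|=1$ to finish the proof of Gudmundsson's conjecture
that $M$ always carries a non-constant harmonic morphism to $\C$.

One now wants to know which other symmetric spaces receive harmonic
morphisms from $M$, and what those maps are. A harmonic morphism is in
general far from being a Riemannian submersion. Its differential is
only conformal on horizontal spaces, and the conformal factor, the
\emph{dilation}, can vary and even vanish. Our main result is that
none of this freedom survives in higher rank:

\begin{theorem*}[\S\ref{sec:super}]
Let $M,M'$ be Riemannian symmetric spaces of noncompact type with
$\rank M'\geq2$. Then every non-constant harmonic morphism
$M\to M'$ has the form $\iota\circ\pi_\Phi\circ g$, where $g\in G$ and
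$\iota\colon M_\Phi\to M'$ is a homothety.
\end{theorem*}

Nothing is assumed about the dilation, the fibres, the growth or the
symmetries of the map. The main work is to control the dilation.
Following the map along complex null geodesics, we show that its
squared dilation is, up to a fixed factor, a sum of roots of $M$
evaluated on a certain null vector. A maximum principle for invariant
differential operators then shows that these sums are the same at
every point.

The hypothesis on $M'$ cannot be dropped. In \S\ref{sec:example} we
construct harmonic morphisms of non-constant dilation from an
irreducible space of any rank $n\geq2$ to hyperbolic $3$-space that
factor through no proper horospherical retraction. We do not classify
the harmonic morphisms to spaces of rank one. We do show that
Burstall's subspaces $M_\beta$ govern their existence:

\begin{theorem*}[\S\ref{sec:rankone}]
Let $M'$ have rank one. There is a non-constant harmonic morphism
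$M\to M'$ if and only if there is one from $M_\beta$ to $M'$ for some
simple restricted root $\beta$.
\end{theorem*}

For split groups, which were the last open case of Gudmundsson's
conjecture, this leaves only surfaces as further codomains:

\begin{theorem*}[\S\ref{sec:split}]
Let $M,M'$ be Riemannian symmetric spaces of noncompact type with $G$
split and $\dim M'\geq3$. Then every non-constant harmonic morphism
$M\to M'$ has the form $\iota\circ\pi_\Phi\circ g$.
\end{theorem*}

An application to locally symmetric spaces of finite volume is given
in \S\ref{sec:lattice}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structure theory}

Throughout, $M$ and $M'$ are symmetric spaces of noncompact type, and
objects belonging to $M'$ carry a prime. Our reference for this
subsection is \cite{Hel78}.

Let $G$ be the identity component of the isometry group of $M$, let
$K$ be the stabiliser of $o\in M$ and write $\f g=\f k\oplus\f p$ for
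the Cartan decomposition. The metric $(\cdot,\cdot)$ comes from an
invariant form $B$ on $\f g$, positive on $\f p$ and negative on
$\f k$. We extend the metric complex bilinearly and write $|\cdot|$
for the Hermitian norm. View $\f g$ as the Killing fields of $M$ and
let $\f p_x\leq\f g$ consist of the infinitesimal transvections at
$x$. Then
\begin{equation}\label{eq:B}
B(Y,Z)=(Y_x,Z_x)\qquad\text{for }Y\in\f g,\ Z\in\f p_x.
\end{equation}
For a real or complex tangent vector $X$, set $R_X=R(X,\cdot)X$. At
$o$ this is $(\ad X)^2$, so it is non-negative for real $X$. In a
parallel frame along the geodesic with velocity $X$, the Jacobi
equation is $J''=R_XJ$ and has constant coefficients.

Fix a maximal abelian $\f a\leq\f p$, with restricted roots $\Sigma$,
root spaces $\f g_\alpha$, multiplicities $m_\alpha$, positive roots
$\Sigma^+$ and simple roots $\Pi$. Put
$\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$ and let $G=NAK$
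be the Iwasawa decomposition. The vector in $\f a^\C$ dual to a
complex linear form $\nu$ is denoted $H_\nu$.

\subsection{Horospherical retractions}

For $\Phi\subset\Pi$, let $\f g^\Phi$ be generated by the
$\f g_{\pm\beta}$, $\beta\in\Phi$, and set
\[
\f a_\Phi=\bigcap_{\beta\in\Phi}\ker\beta,\qquad
\f n_\Phi=\bigoplus_{\alpha\in\Sigma^+\setminus\operatorname{span}\Phi}
\f g_\alpha .
\]
Let $G^\Phi,A_\Phi,N_\Phi$ be the corresponding analytic subgroups,
and $N^\Phi=N\cap G^\Phi$, $A^\Phi=A\cap G^\Phi$. The boundary
component $M_\Phi=G^\Phi o$ meets each orbit of $N_\Phi A_\Phi$ exactly
once, and this defines $\pi_\Phi\colon M\to M_\Phi$. Under
$M\cong NA$, it is the homomorphism $NA\to N^\Phi A^\Phi$ with kernel
$N_\Phi A_\Phi$. We abbreviate $\{\beta\}$ to $\beta$.

\begin{prop}[\cite{Tam,DV}; \cite{Bur} for $|\Phi|=1$]\label{prop:pi}
$\pi_\Phi$ is a $G^\Phi$-equivariant Riemannian submersion with minimal
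fibres. In particular, it intertwines the Laplacians of $M$ and
$M_\Phi$.
\end{prop}

Any parabolic subalgebra of $\f g$ is conjugate to some
$\f q_\Psi=\f l_\Psi\oplus\f n_\Psi$, where $\Psi\subset\Pi$ and
$\f l_\Psi$ is the centraliser of $\f a_\Psi$. Its $B$-orthogonal
complement is its nilradical $\f n_\Psi$. The noncompact simple ideals
of $\f l_\Psi$ are the $\f g^\Phi$ with $\Phi$ a connected component of
$\Psi$ in the Dynkin diagram.

\subsection{Plane waves and invariant operators}

Define $a\colon M\to\f a$ by $a(n\exp(H)o)=H$. For linear forms
$\mu,\nu$ on $\f a$,
\begin{equation}\label{eq:a}
\bigl(\grad(\mu\circ a),\grad(\nu\circ a)\bigr)=(\mu,\nu),\qquad
\Delta(\nu\circ a)=-2(\nu,\rho).
\end{equation}
Replacing $N$ by its opposite $\bar N$ gives a map $\bar a$ with the
same differential at $o$, for which \eqref{eq:a} holds with $-\rho$ in
place of $\rho$. The plane wave $e_\nu=\exp(\nu\circ a)$ is harmonic
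exactly when $(\nu,\nu-2\rho)=0$.

Every $G$-invariant differential operator $D$ commutes with $\Delta$
and satisfies $De_\nu=\gamma_D(\nu)e_\nu$ for a polynomial $\gamma_D$
\cite[Chapter~II]{Hel84}. By an \emph{invariant polynomial} we mean a
real, homogeneous, $K$-invariant polynomial $P$ on $\f p$. It defines a
parallel symmetric tensor on $M$. If $\deg P=k$, contracting this
tensor with $\nabla^k$ gives a real invariant operator $D_P$ with
principal symbol $P$.

We shall use the following consequence of the Leibniz rule. If a
function $f_\nu$ depends linearly on a parameter $\nu$, then
$e^{-f_\nu}D_P^{\,j}e^{f_\nu}$ is a polynomial in $\nu$ and
\begin{equation}\label{eq:symbol}
e^{-f_\nu}D_P^{\,j}e^{f_\nu}=P(\grad f_\nu)^j+
\text{terms of degree less than $jk$}.
\end{equation}
In particular, $\gamma_{D_P}(\nu)$ is $P(H_\nu)$ plus terms of degree
less than $k$.

\subsection{Harmonic morphisms}

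By the theorem of Fuglede and Ishihara \cite{Fug,Ish}, harmonic
morphisms are the harmonic maps that are horizontally weakly
conformal. Thus a harmonic morphism $\phi$ has a continuous dilation
$\lambda\geq0$ for which
\begin{equation}\label{eq:FI}
\Delta(f\circ\phi)=\lambda^2(\Delta f)\circ\phi,\qquad
\bigl(\grad(f\circ\phi),\grad(h\circ\phi)\bigr)
=\lambda^2(\grad f,\grad h)\circ\phi .
\end{equation}
Between real-analytic manifolds, $\phi$ is real-analytic. If $\phi$ is
non-constant, the dimension of its codomain is at most that of its
domain. See \cite{BW} for all this. We count constant maps as harmonic
morphisms, with $\lambda=0$.

\section{Harmonic morphisms in higher rank}

\subsection{The dilation}\label{sec:dilation}

Suppose that $\rank M'\geq2$. Then there is $\sigma\in\f a'^*$
orthogonal to $\rho'$ and of the same length. Fix it and set
\[
p=\rho'+i\sigma,\qquad c=2(\rho',\rho'),
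\]
so that $(p,p)=0$ and $2(p,\rho')=c>0$. To a harmonic morphism $\phi$
with values in $M'$ we attach the complex vector field
\[
X_\phi=\grad(p\circ a'\circ\phi).
\]
It is null, and $|X_\phi|=\lambda|p|$.

For a complex tangent vector $X$ of $M$, list the eigenvalues of $R_X$
with multiplicity as $\mu_1^2,\dots,\mu_m^2$, and put
\[
\Lambda(X)=\{\pm\mu_1\pm\dots\pm\mu_m\}.
\]
This finite set depends only on the characteristic polynomial of
$R_X$, and so only on the values of the invariant polynomials at $X$.
Its elements are bounded by a fixed multiple of $|X|$.

\begin{prop}\label{prop:freq}
Let $U\subset M$ be open and let $\phi\colon U\to M'$ be a harmonic
morphism, where $\rank M'\geq2$. Then, for all $x\in U$,
\[
c\lambda(x)^2\in\Lambda(X_\phi(x)).
\]
\end{prop}

\begin{proof}
Composing $\phi$ with an element of $N'A'$ changes neither $X_\phi$
nor $\lambda$, so assume that $\phi(x)=o'$. Set
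\[
\psi_+=p\circ a'\circ\phi,\qquad \psi_-=p\circ\bar a'\circ\phi,\qquad
Z_\pm=\grad\psi_\pm .
\]
By \eqref{eq:a} and \eqref{eq:FI},
\[
(Z_\pm,Z_\pm)=0,\qquad \operatorname{div}Z_\pm=\mp c\lambda^2,\qquad
Z_+(x)=Z_-(x)=X,
\]
where $X=X_\phi(x)$.

Extend the metric and the functions $\psi_\pm,\lambda^2$
holomorphically to a neighbourhood of $x$ in a complexification of
$M$. The identities above persist, and the curvature tensor remains
parallel. Since $\nabla_{Z_\pm}Z_\pm=\frac12\grad(Z_\pm,Z_\pm)=0$,
both fields have the \emph{same} integral curve through $x$, namely
the complex geodesic $\gamma(t)=\exp_x(tX)$.

In a parallel frame along $\gamma$, the differential at $x$ of the
flow of $Z_\pm$ solves the Jacobi equation. Its determinant is
therefore
\[
J_\pm(t)=\det\Bigl(\cosh\bigl(t\sqrt{R_X}\bigr)+
\frac{\sinh(t\sqrt{R_X})}{\sqrt{R_X}}\,\nabla^2\psi_\pm(x)\Bigr),
\]
where the matrix functions are power series in $R_X$. In a Jordan
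basis for $R_X$, the $j$-th row of this matrix is a combination of
$e^{\pm\mu_jt}$ with polynomial coefficients. Thus $J_\pm$ is an entire
function of the form $\sum_{\kappa\in\Lambda(X)}q_\kappa(t)e^{\kappa t}$
with polynomials $q_\kappa$.

On the other hand, Liouville's formula gives, for small $t$,
\begin{equation}\label{eq:liouville}
J_\pm'(t)/J_\pm(t)=\mp c\lambda^2(\gamma(t)).
\end{equation}
Hence $J_+J_-=1$ near $0$, and so on all of $\C$. An entire function
of exponential type without zeros is an exponential, so
$J_+(t)=e^{\kappa t}$. Since the functions $t^je^{\kappa t}$ are
linearly independent, $\kappa\in\Lambda(X)$. Finally,
$\kappa=-c\lambda(x)^2$ by \eqref{eq:liouville}, and
$\Lambda(X)=-\Lambda(X)$.
\end{proof}

\begin{cor}\label{cor:freq}
Let $\phi\colon U\to M'$ be as above, with $U$ connected.
\begin{compactenum}
\item\label{it:bound} $\lambda$ is bounded by a constant depending only
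on $M$ and $M'$.
\item\label{it:const} If $P(X_\phi)$ takes finitely many values for
each invariant polynomial $P$, then $\lambda$ is constant.
\end{compactenum}
\end{cor}

\begin{proof}
For item \ref{it:bound}, we have
$c\lambda^2\leq C|X_\phi|=C|p|\lambda$ with $C$ depending only on $M$.
In item \ref{it:const}, each $P(X_\phi)$ is constant by continuity. So
the finite set $\Lambda(X_\phi(x))$ is independent of $x$, and it
contains all values of the continuous function $c\lambda^2$.
\end{proof}

\begin{rem}
If $M$ has rank one, all invariant polynomials of positive degree
vanish on null vectors, so $\Lambda(X_\phi)=\{0\}$. Thus, even locally,
there is no non-constant harmonic morphism from a space of rank one to
a space of higher rank.
\end{rem}

\subsection{Constant dilation}\label{sec:constant}

Maps of constant dilation will arise as limits of translates of a
given harmonic morphism, so we need to identify them. In this
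subsection $M'$ may have any rank. We start with functions.

\begin{lem}\label{lem:jet}
Consider smooth functions $h\colon M\to\R$ for which $|\grad h|$ and
$\Delta h$ are constant.
\begin{compactenum}
\item\label{it:par} With $e=\grad h$ and $Q=\nabla^2h$, we have
$Q^2=R_e$ and $\nabla_eQ=0$.
\item\label{it:jet} Two such functions with the same $2$-jet at a
point are equal.
\end{compactenum}
\end{lem}

\begin{proof}
We may assume that $|e|=1$. The integral curves of $e$ are geodesics,
along which
\begin{equation}\label{eq:riccati}
\nabla_eQ+Q^2=R_e .
\end{equation}
Work at a point $x$ and put $C=\sqrt{R_e}$. The flow of $e$ is
complete, so its differential $\cosh(tC)+C^{-1}\sinh(tC)\,Q$ is
invertible for all real $t$. Hence the symmetric operators
$C\coth(tC)\pm Q$ are invertible for all $t>0$. They are positive for
small $t$, and letting $t\to\infty$ gives $C\pm Q\geq0$.

Since $\trace Q$ is constant, the trace of \eqref{eq:riccati} gives
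$\trace\bigl((C+Q)(C-Q)\bigr)=0$. As both factors are non-negative,
$(C+Q)(C-Q)=0$. Adding the transpose yields $Q^2=C^2$, and item
\ref{it:par} now follows from \eqref{eq:riccati}.

If $v\in\ker Q=\ker C$ at $x$, then $v$ and $e$ are tangent to a common
flat. As $h$ is $1$-Lipschitz and $h(\exp_xte)=h(x)+t$, we have
$|h(\exp_xv)-h(x)-t|\leq|v-te|$. Letting $t\to\pm\infty$ gives
\begin{equation}\label{eq:affine}
h(\exp_xv)=h(x)+(e,v)\qquad\text{for }v\in\ker Q(x).
\end{equation}

Now let $h_1\neq h$ be another such function with the same $2$-jet at
$x$. Take normal coordinates $y_i$ at $x$ that diagonalise $Q(x)$,
with eigenvalues $s_i$. The harmonic function $h_1-h$ is analytic, so
it has a first non-zero Taylor term $f$, of degree $k\geq3$. The two
gradients differ by $O(|y|^{k-1})$, and therefore so do the squares of
the two Hessians, by item \ref{it:par}. Comparing terms of degree
$k-2$, we get
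\[
(s_i+s_j)\,\partial_i\partial_jf=0\qquad\text{for all }i,j.
\]
If $y_iy_jy_l$ divides a monomial of $f$, then
$s_i+s_j=s_j+s_l=s_l+s_i=0$, whence $s_i=s_j=s_l=0$. So $f$ involves
only the coordinates of $\ker Q(x)$. But $f$ vanishes on $\ker Q(x)$
by \eqref{eq:affine}, a contradiction.
\end{proof}

\begin{prop}\label{prop:const}
Let $\phi\colon M\to M'$ be a harmonic morphism of constant non-zero
dilation. Then $\phi=\iota\circ\pi_\Phi\circ g$ for some $g\in G$,
$\Phi\subset\Pi$ and homothety $\iota\colon M_\Phi\to M'$.

Moreover, the Killing fields that are $\phi$-related to Killing fields
of $M'$ form a conjugate of some $\f q_\Psi$, and $\Phi$ is a union of
components of $\Psi$.
\end{prop}

\begin{proof}
Rescale $M'$ so that $\phi$ is a Riemannian submersion. Its fibres are
then minimal. Let $\cV,\cH$ be the vertical and horizontal
distributions. Call $h=\nu\circ a'\circ g'\circ\phi$, for
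$\nu\in\f a'^*$ and $g'\in G'$, a \emph{height function} of $\phi$. By
\eqref{eq:a} and \eqref{eq:FI}, Lemma~\ref{lem:jet} applies to these.
Every horizontal vector is a value of the gradient of one of them.

\smallskip\noindent
\emph{Step 1: $\dd\phi$ and $\nabla\dd\phi$ are parallel along
horizontal geodesics.} Let $\gamma$ be such a geodesic. Lifting
$\phi\circ\gamma$ through nearby points of a fibre produces Jacobi
fields $J_1,\dots,J_d$ that frame $\cV$ along $\gamma$. The fibres are
minimal, so $J_1\wedge\dots\wedge J_d$ has constant length. In a
parallel frame it is a finite sum of terms $t^je^{\mu t}w$ with $\mu$
real, and a bounded sum of this kind is constant. Therefore $\cV$ and
$\cH$ are parallel along $\gamma$. It follows that $\cH$ is integrable,
with totally geodesic leaves mapped locally isometrically to $M'$, and
that $\dd\phi$ is parallel along $\gamma$.

For $e\in\cH$, define a symmetric operator $S_e$ by
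$(S_eu,v)=(\nabla\dd\phi(u,v),\dd\phi(e))$. It vanishes on $\cH$. The
vertical block of the Hessian of a height function $h$ is
$S_{\grad h}$, so Lemma~\ref{lem:jet} gives
\begin{equation}\label{eq:skew}
(\nabla_eS)_e=0\qquad\text{for }e\in\cH.
\end{equation}
Extend $e,e_1\in\cH_x$ to the horizontal lifts of vector fields whose
covariant derivatives vanish at $\phi(x)$, and let $u$ be a vertical
field. Then $\nabla_ue_1=S_{e_1}u$, the field $\nabla_ee_1$ vanishes
along the fibre through $x$, and $[e,u]=\nabla_eu-S_eu$ is vertical.
Hence, at $x$,
\[
R(e,u)e_1=(\nabla_eS)_{e_1}u+S_{e_1}S_eu .
\]
The first Bianchi identity now gives, on $\cV$,
\[
(\nabla_eS)_{e_1}-(\nabla_{e_1}S)_e=R(e,e_1)+[S_e,S_{e_1}].
\]
The left side is symmetric and the right side is skew, so both vanish.
Together with the polarisation of \eqref{eq:skew}, this gives
$\nabla_eS=0$, completing the step.

\smallskip\noindent
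\emph{Step 2: horizontal transvections descend to $M'$.} Let $\tau_t$
and $\tau'_t$ be the transvections along $\gamma$ and
$\phi\circ\gamma$, and set $\phi_t=\tau'_{-t}\circ\phi\circ\tau_t$.
Transvections act by parallel transport, so Step 1 says that $\phi_t$
and $\phi$ have the same $2$-jet at $\gamma(0)$. By
Lemma~\ref{lem:jet}, their corresponding height functions agree. The
functions $\nu\circ a'\circ g'$ separate the points of $M'$, so
$\phi_t=\phi$.

\smallskip\noindent
\emph{Step 3: the parabolic subalgebra.} Let $\f q\leq\f g$ consist of
the fields that are $\phi$-related to elements of $\f g'$, and let
$\f h$ be the kernel of the resulting homomorphism $\f q\to\f g'$.
Thus $\f h$ consists of the Killing fields that are everywhere
vertical. Let $\f e_x\leq\f p_x$ correspond to $\cH_x$ and let $\f r$
be the span of all the $\f e_x$. By \eqref{eq:B},
\[
\f h=\f r^\perp,\qquad \f r=\f h^\perp .
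\]
By Step 2, $\f r\leq\f q$, so $\f r$ is an ideal of $\f q$. Its image
in $\f g'$ contains every $\f p'_y$, and so is $\f g'$. Hence
$\f q=\f h+\f r$, and
\[
\f v:=\f q^\perp=\f h\cap\f r
\]
is a $B$-isotropic ideal of $\f q$ with $\f r/\f v\cong\f g'$.

Any semisimple subalgebra of $\f g$ is stable under some Cartan
involution \cite{Mos}, so $B$ is non-degenerate on it. Thus $\f v$ has
no Levi factor, and is the radical of $\f r$. By Step 1, $\f e_x$ is a
Lie triple system isomorphic to $\f p'$, so
$\f e_x=[[\f e_x,\f e_x],\f e_x]$ and $\f r=[\f r,\f r]$. The radical
of a perfect Lie algebra acts nilpotently in every finite-dimensional
representation \cite[Chapter~I, \S5.3]{Bou}, so $\f v$ consists of
nilpotent elements of $\f g$.

By the theorem of Borel and Tits \cite[\S3]{BT}, a subalgebra of
nilpotent elements lies in the nilradical of a parabolic subalgebra
$\f q_1$ that contains its normaliser. For $\f v$, this gives
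$\f q\leq\f q_1$ and $\f q^\perp\leq\f q_1^\perp$. So $\f q=\f q_1$ is
parabolic.

After composing $\phi$ with an element of $G$, we have
$\f q=\f q_\Psi$ and $\f v=\f n_\Psi$. Now $\f r/\f v\cong\f g'$ is a
sum of noncompact simple ideals of $\f l_\Psi$. Therefore
$\f r=\f g^\Phi\oplus\f n_\Psi$, with $\Phi$ a union of components of
$\Psi$, and $\f h=\f r^\perp$ contains $\f a_\Phi\oplus\f n_\Phi$. Thus
$\phi=\iota\circ\pi_\Phi$ for a Riemannian submersion
$\iota\colon M_\Phi\to M'$. Since $\f g^\Phi\cong\f g'$, these spaces
have the same dimension. They are complete and simply connected, so
$\iota$ is an isometry.
\end{proof}

What matters for us is that these maps act on plane waves in only
finitely many ways. Let $\cL$ be the finite set of linear maps
$\f a'^*\to\f a^*$ that are zero or carry $\Pi'$ into $\Pi$.

\begin{cor}\label{cor:finite}
Let $\phi\colon M\to M'$ be a harmonic morphism of constant dilation.
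Then there is $L\in\cL$ such that
\[
D(e'_\nu\circ\phi)=\gamma_D(L\nu)\,e'_\nu\circ\phi
\]
for all $\nu\in\f a'^*$ and all invariant operators $D$ on $M$.
\end{cor}

\begin{proof}
If $\phi$ is constant, take $L=0$. Otherwise, write
$\phi=\iota\circ\pi_\Phi\circ g$. The Iwasawa decompositions of
$G^\Phi$ are all conjugate and $\pi_\Phi$ is $G^\Phi$-equivariant. So,
after adjusting $\iota$ and $g$, we may assume that $\iota$ carries
$o,N^\Phi,A^\Phi$ to $o',N',A'$. It then identifies $\Pi'$ with $\Phi$.
The linear extension $L$ of this identification satisfies
$e'_\nu\circ\phi=e_{L\nu}\circ g$.
\end{proof}

\subsection{Superrigidity}\label{sec:super}

Suppose once more that $\rank M'\geq2$. Let $\Omega$ be the set of all
harmonic morphisms $\phi\colon M\to M'$ with $\phi(o)=o'$, including
the constant one. By Corollary~\ref{cor:freq}, they are uniformly
Lipschitz. Interior estimates for the harmonic map equation then bound
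all their derivatives on compact sets. Being harmonic and horizontally
weakly conformal is a closed condition, so $\Omega$ is compact in the
$C^\infty_{\mathrm{loc}}$ topology.

The group $G$ acts continuously on $\Omega$ from the right by
\[
\phi\cdot g=s^{-1}\circ\phi\circ g,\qquad
\text{where $s\in N'A'$ is determined by $so'=\phi(go)$.}
\]
A \emph{minimal set} is a minimal non-empty closed invariant subset of
$\Omega$. By compactness, every non-empty closed invariant subset
contains one.

Consider the sphere
\[
\cS=\{\nu\in\f a'^*\mid(\nu,\nu-2\rho')=0\}.
\]
For $\nu\in\cS$ and $\phi\in\Omega$, the function $u=e'_\nu\circ\phi$
is positive and harmonic. Given a real invariant operator $D$ on $M$,
define a continuous function on $\Omega$ by $W_{D,\nu}(\phi)=Du(o)$.
Elements of $N'A'$ only rescale $e'_\nu$, so
\begin{equation}\label{eq:W}
W_{D,\nu}(\phi\cdot g)=(Du/u)(go).
\end{equation}

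\begin{lem}\label{lem:max}
For $\nu\in\cS$, the function $W_{D,\nu}$ is constant on each minimal
set. If it vanishes on all minimal sets, then it vanishes on $\Omega$.
\end{lem}

\begin{proof}
Let $Y\subset\Omega$ be non-empty, closed and invariant, and let
$\phi$ maximise $W_{D,\nu}$ on $Y$. By \eqref{eq:W}, $w=Du/u$ attains
its maximum over $M$ at $o$. Since $D$ commutes with $\Delta$, both $u$
and $Du$ are harmonic, so
\[
\Delta w+2(\grad\log u,\grad w)=0 .
\]
By the strong maximum principle, $w$ is constant. Thus the maximisers
form a non-empty closed invariant subset of $Y$.

If $Y$ is minimal, this subset is $Y$. Taking $Y=\Omega$, we see that
the maximum over $\Omega$ is attained on a minimal set. Applying this
to $-D$ gives the same for the minimum.
\end{proof}

A polynomial that vanishes on $\cS$ is divisible by
$(\nu,\nu-2\rho')$. Since $(p,p)=0$, this gives a way to pass from the
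real parameters $\nu\in\cS$ to the complex parameter $p$:
\begin{equation}\label{eq:top}
\begin{minipage}{0.82\textwidth}
if a polynomial on $\f a'^*$ of degree at most $k$ vanishes on $\cS$,
then its homogeneous part of degree $k$ vanishes at $p$.
\end{minipage}
\end{equation}

\begin{lem}\label{lem:minimal}
Every $\phi$ in a minimal set has constant dilation.
\end{lem}

\begin{proof}
Let $P$ be an invariant polynomial of degree $k$ and let $x\in M$. By
Lemma~\ref{lem:max} and \eqref{eq:W}, the function
$D_P(e'_\nu\circ\phi)/(e'_\nu\circ\phi)$ takes the same value at $x$
and at $o$ when $\nu\in\cS$. By \eqref{eq:symbol}, the difference of
these values is a polynomial in $\nu$ of degree at most $k$. Its part
of degree $k$, evaluated at $p$, is $P(X_\phi(x))-P(X_\phi(o))$. This
vanishes by \eqref{eq:top}, so Corollary~\ref{cor:freq} applies.
\end{proof}

We can now pass from the minimal sets to all of $\Omega$.

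\begin{thm}\label{thm:main}
Let $M,M'$ be Riemannian symmetric spaces of noncompact type with
$\rank M'\geq2$, and let $\phi\colon M\to M'$ be a non-constant
harmonic morphism. Then $\phi$ has constant dilation, and
\[
\phi=\iota\circ\pi_\Phi\circ g
\]
for some $g\in G$, $\Phi\subset\Pi$ and homothety
$\iota\colon M_\Phi\to M'$. Conversely, all such maps are harmonic
morphisms.
\end{thm}

\begin{proof}
We may assume that $\phi\in\Omega$. Let $P$ be an invariant polynomial
of degree $k$. For $\nu\in\f a'^*$, form the real invariant operator
\[
D_\nu=\prod_{L\in\cL}\bigl(D_P-\gamma_{D_P}(L\nu)\bigr).
\]
Let $\nu\in\cS$. By Lemma~\ref{lem:minimal} and
Corollary~\ref{cor:finite}, $W_{D_\nu,\nu}$ vanishes on every minimal
set. By Lemma~\ref{lem:max}, it vanishes on $\Omega$. In view of
\eqref{eq:W}, for each $x\in M$ the expression
\[
\frac{D_\nu(e'_\nu\circ\phi)}{e'_\nu\circ\phi}(x)
\]
therefore vanishes for all $\nu\in\cS$. By \eqref{eq:symbol}, it is a
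polynomial in $\nu$ of degree at most $k|\cL|$. Applying
\eqref{eq:top} to it gives
\[
\prod_{L\in\cL}\bigl(P(X_\phi(x))-P(H_{Lp})\bigr)=0 .
\]
So $P(X_\phi)$ takes only finitely many values. This holds for every
$P$, so $\lambda$ is constant by Corollary~\ref{cor:freq}, and
Proposition~\ref{prop:const} gives the form of $\phi$. The converse is
Proposition~\ref{prop:pi}.
\end{proof}

\begin{commentary}
\leavevmode
\begin{compactenum}
\item Previous work on harmonic morphisms from symmetric spaces of
higher rank has mostly constructed complex-valued examples: see
\cite{GS,Bur} and, for isotropy irreducible spaces, \cite{GM}. The
classical classification theorems concern space forms. Ababou, Baird
and Brossard \cite{ABB} showed that entire harmonic morphisms
$\R^m\to\R^n$, $n\geq3$, are polynomial, and Gudmundsson \cite{Gud}
treated maps between space forms under hypotheses on the fibres and
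the dilation. In arbitrary rank, D\'iaz-Ramos and Lorenzo-Naveiro
\cite{DL} characterised the fibres of $\pi_\beta$, for $m_\beta=1$,
among homogeneous polar non-hyperpolar foliations of codimension two
by their minimality.
\item Some of the tools are borrowed. The use of null geodesics is
familiar from the twistor theory of harmonic morphisms \cite{BW}, and
holonomy Jacobi fields are standard for Riemannian submersions
\cite{GW}. The maximum principle on a compact family of translates in
Lemma~\ref{lem:max} is modelled on Furstenberg's treatment of bounded
harmonic functions \cite{Fur}.
\end{compactenum}
\end{commentary}

\section{Applications}

Theorem~\ref{thm:main} answers the existence question for codomains of
higher rank: there is a non-constant harmonic morphism $M\to M'$
exactly when $M'$ is homothetic to a boundary component of $M$. We now
turn to the remaining codomains, and then to quotients.

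\subsection{Codomains of rank one}\label{sec:rankone}

Let $\bar Q$ be the minimal parabolic subgroup containing $\bar NA$.
Then $N$ embeds in $G/\bar Q$ as an open set of full measure. Let
$\omega_x$ be the probability measure on $G/\bar Q$ invariant under the
stabiliser of $x\in M$. Furstenberg's theorem \cite{Fur} says that the
Poisson integral $u(x)=\int F\,\dd\omega_x$ is a bijection from
$L^\infty(G/\bar Q)$ to the bounded harmonic functions on $M$. Viewing
$F$ as a function on $G$, we have
\begin{equation}\label{eq:poisson}
u(gx)=\int_NF(gn)\,\dd\omega_x(n).
\end{equation}

\begin{thm}\label{thm:rankone}
Let $M'$ have rank one. There is a non-constant harmonic morphism
$M\to M'$ if and only if there is a non-constant harmonic morphism
$M_\beta\to M'$ for some $\beta\in\Pi$.
\end{thm}

\begin{proof}
For one direction, compose with $\pi_\beta$. For the other, we use a
contraction argument of the kind found in \cite[Chapter~IV]{Mar}.

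Fix $\beta\in\Pi$ and let $a_t=\exp tH$, where $\beta(H)=0$ and the
other simple roots take the value $-1$ on $H$. Then
$a_tna_{-t}\to\pi_\beta(n)$ as $t\to\infty$, for $n\in N$. Let $u,F$ be
as in \eqref{eq:poisson}. Right translation is continuous on
$L^1_{\mathrm{loc}}(G)$, so dominated convergence gives
\[
\int_N\bigl|F(ga_tna_{-t})-F(g\pi_\beta(n))\bigr|\,\dd\omega_o(n)\to0
\qquad\text{in }L^1_{\mathrm{loc}}(G).
\]
Now $F$ is right $A$-invariant and each $\omega_x$ has bounded density
with respect to $\omega_o$. So any sequence $t_j\to\infty$ has a
subsequence along which, for almost all $g$ and all $x$,
\begin{equation}\label{eq:limit}
u(ga_{t_j}x)\to u_g(x):=\int_NF(g\pi_\beta(n))\,\dd\omega_x(n).
\end{equation}
The function $n\mapsto F(g\pi_\beta(n))$ is invariant under the action
of $N_\beta A_\beta$ on $N\subset G/\bar Q$. Hence $u_g$ is constant on
the fibres of $\pi_\beta$.

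If $u_g$ is constant for almost all $g$, then injectivity of the
Poisson integral shows that $F$ is right $N^\beta$-invariant as an
element of $L^\infty(G)$. The groups $N^\beta$, $\beta\in\Pi$, together
with $\bar Q$, generate $G$. So, if $u$ is non-constant, there is a
$\beta$ for which $u_g$ is non-constant for $g$ in a set of positive
measure.

Now let $\phi\colon M\to M'$ be a non-constant harmonic morphism. Each
continuous function on the sphere at infinity $\partial M'$ has a
harmonic extension that is continuous on
$\overline{M'}=M'\cup\partial M'$. Choose such extensions
$v_1,v_2,\dots$ with boundary values dense in $C(\partial M')$. They
separate points, so they embed $\overline{M'}$ in $\R^{\mathbb N}$, and
some $v_i\circ\phi$ is non-constant. By a diagonal argument, we find
$\beta$, $g$ and $t_j$ such that \eqref{eq:limit} holds for all the
functions $v_i\circ\phi$, with at least one non-constant limit.

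Bounded harmonic functions are equicontinuous. So
$\phi\circ ga_{t_j}$ converges locally uniformly to a non-constant map
$\chi\colon M\to\overline{M'}$ that is constant on the fibres of
$\pi_\beta$. If $\chi$ took a value $\xi\in\partial M'$, choose a
harmonic $v\in C(\overline{M'})$ with a strict maximum at $\xi$. The
maximum principle for $v\circ\chi$ would then force $\chi\equiv\xi$.
Thus $\chi$ takes values in $M'$ and, as a locally uniform limit of
harmonic morphisms, is a harmonic morphism. By
Proposition~\ref{prop:pi}, so is the map $M_\beta\to M'$ that it
induces.
\end{proof}

If $\Sigma$ is reduced, $M_\beta$ is a real hyperbolic space of
dimension $m_\beta+1$. The nearest-point projection
$\R H^m\to\R H^n$, $2\leq n\leq m$, is a harmonic morphism
\cite{Gud}. Since non-constant harmonic morphisms cannot raise
dimension, we obtain:

\begin{cor}
Let $\Sigma$ be reduced and $n\geq2$. There is a non-constant harmonic
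morphism $M\to\R H^n$ if and only if $n\leq m_\beta+1$ for some
$\beta\in\Pi$.
\end{cor}

\subsection{Split groups}\label{sec:split}

When $G$ is split, every $M_\beta$ is a hyperbolic plane. By
Theorem~\ref{thm:rankone}, a codomain of rank one must then be a
surface. With Theorem~\ref{thm:main}, this gives:

\begin{thm}
Let $M,M'$ be Riemannian symmetric spaces of noncompact type with $G$
split and $\dim M'\geq3$. The non-constant harmonic morphisms
$M\to M'$ are exactly the maps $\iota\circ\pi_\Phi\circ g$, where
$g\in G$ and $\iota\colon M_\Phi\to M'$ is a homothety.
\end{thm}

For example, every non-constant harmonic morphism from
$G_2^2/\mathrm{SO}(4)$ to a symmetric space of noncompact type is a
homothety or takes values in a hyperbolic plane.

\subsection{Locally symmetric spaces}\label{sec:lattice}

\begin{thm}
Let $\Gamma\backslash M$ and $\Gamma'\backslash M'$ be locally
symmetric manifolds of noncompact type, the first of finite volume and
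the second of rank at least two. Any non-constant harmonic morphism
between them lifts to the projection of $M$ onto a Riemannian factor,
followed by a homothety. If $M$ is irreducible, the map is a homothetic
covering.
\end{thm}

\begin{proof}
The lift $\phi\colon M\to M'$ has constant dilation by
Theorem~\ref{thm:main}. It is equivariant, so $\Gamma$ normalises the
parabolic subalgebra $\f q$ of Proposition~\ref{prop:const}. By the
Borel density theorem \cite[Chapter~II]{Mar}, $\f q$ is an ideal, so
$\f q=\f g$. Hence $\Phi$ is a union of components of $\Pi$, and
$\pi_\Phi$ is the projection onto a factor.
\end{proof}

\subsection{Examples with non-constant dilation}\label{sec:example}

Let $V=\C^{2n}$, $n\geq2$, carry a complex symplectic form, and view
$M=\mathrm{Sp}(n,\C)/\mathrm{Sp}(n)$ as an orbit of positive Hermitian
forms on $V$. A linear surjection $T\colon V\to\C^2$ takes each such
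form to a quotient form on $\C^2$. Positive Hermitian forms on $\C^2$,
up to scale, are the points of $\R H^3$, so we get a map
$\phi_T\colon M\to\R H^3$.

\begin{prop}
$\phi_T$ is a non-constant harmonic morphism. If $\ker T$ is a
symplectic subspace, then $\phi_T$ factors through no $\pi_\Phi\circ g$
with $\Phi\neq\Pi$, and its dilation is not constant.
\end{prop}

\begin{proof}
The space $\PP V$ is a quotient of $G/\bar Q$, and $\omega_x$ projects
to the normalised Fubini--Study measure of the form $x$. The image of
this measure under $T$ is the Fubini--Study measure of the quotient
form, as one sees by pushing forward a Gaussian measure. That is the
harmonic measure of $\phi_T(x)$ on $\PP^1=\partial\R H^3$. So, if $v$
is the harmonic extension of $f\in C(\PP^1)$, then $v\circ\phi_T$ is
the Poisson integral of $f\circ T$. It is harmonic, and is
non-constant when $f$ is. Taking $f$ to be a combination of spherical
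harmonics of degree at most two centred at $\phi_T(x)$, we obtain every
$2$-jet at that point with zero Laplacian. Hence $\phi_T$ is a
non-constant harmonic morphism.

Suppose that $\ker T$ is symplectic, with symplectic complement $E$,
and let $g$ be a unipotent element with $\phi_T\circ g=\phi_T$.
Injectivity of the Poisson integral shows that $Tg$ is a multiple of
$T$, so $Tg=T$. Then $g$ preserves $\ker T$ and $E$, and fixes $E$
pointwise. But, for $\Phi\neq\Pi$, the vectors fixed by a conjugate of
$N_\Phi$ form an isotropic subspace, which cannot contain $E$. So
$\phi_T$ does not factor as stated. Its dilation is therefore not
constant, by Proposition~\ref{prop:const}.
\end{proof}

\end{document}
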